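\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Out}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Peakons in the Serre--Green--Naghdi equations]{Stability and breaking of
peakons in the Serre--Green--Naghdi equations with critical surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At Bond number $1/3$, the Serre--Green--Naghdi equations with surface tension have
peaked solitary waves of elevation and of depression, whose stability has been
observed numerically. We prove orbital stability in $H^1$ for peakons of depression
with amplitude up to $94\%$ of the depth and for small peakons of elevation. For the
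latter, the energy--momentum functional has infinitely many directions of each sign,
and stability follows from a dissipative Lyapunov functional. We also prove that
peakons of every amplitude are unstable in $W^{1,\infty}$: arbitrarily small
perturbations cause wave breaking in finite time.
\end{abstract}

\maketitle

\section{Introduction}

We study the Serre--Green--Naghdi (SGN) equations with surface tension at the
critical Bond number $1/3$,
\begin{equation}\label{SGN}
\left\{\begin{array}{l}
h_t+(hu)_x=0,\\[1mm]
(hu)_t+\left[hu^2+\frac12h^2+h^3(u_x^2-u_{tx}-uu_{xx})-hh_{xx}+\frac12h_x^2\right]_x=0,
\end{array}\right.
\end{equation}
for $x\in\R$. Here $h>0$ is the depth and $u$ is the depth-averaged velocity. The
depth at rest and the long wave speed are normalized to one, and the horizontal
unit of length is $1/\sqrt3$ times the depth. The system is a fully nonlinear model
for long capillary--gravity waves moving in both directions \cite{DM}. It conserves
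the energy and the momentum
\begin{equation}\label{EP}
E=\frac12\int_\R\left(hu^2+h^3u_x^2+(h-1)^2+h_x^2\right)dx,\quad
P=\int_\R\left((h-1)u+hh_xu_x\right)dx.
\end{equation}

It was discovered in \cite{MDAZ,DHM} that \eqref{SGN} has the peaked solitary waves
\begin{equation}\label{peakon}
h=1+ae^{-|x-c_0t|},\qquad u=c_0\left(1-\frac1h\right),\qquad c_0=\sqrt{1+a}.
\end{equation}
They are called {\em peakons of depression} if $-1<a<0$ and {\em peakons of
elevation} if $a>0$. In the simulations of \cite{MDAZ,DHM}, peakons of both kinds
emerge from smooth data and persist under perturbations. To our knowledge, neither
stability nor instability of these waves has been proved.

Much more is known for the unidirectional Camassa--Holm equation \cite{CH}. Its
peakons are orbitally stable in $H^1$ \cite{CS} and asymptotically stable among
solutions with nonnegative momentum density \cite{Mol}. They are unstable in
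$W^{1,\infty}$, both on the line \cite{NP} and on the circle \cite{MP}. The proof
in \cite{CS} rests on an extremal property of the peakon, which fails for the waves
\eqref{peakon} with $a>0$. These waves are supersonic, and the second variation of
$E-c_0P$ has infinitely many positive and infinitely many negative directions. The
same obstruction arises without surface tension, where linear stability of small
solitary waves was proved in \cite{Li}.

For \eqref{SGN}, local well-posedness in $H^s$, $s\ge2$, and examples of blow-up are
given in \cite{G1}, and dissipative weak solutions of small energy are constructed
in \cite{G2}. We work in the class
\[
\mathcal X:=\{(h,u):\ h-1,\,u\in H^1(\R),\ \ \inf h>0,\ \ h_x,u_x\in BV(\R)\},
\]
which contains the peakons. Each datum in $\mathcal X$ generates a unique solution
on a maximal interval $[0,T)$, see Lemma~\ref{lem-local}. For fixed $a$, let
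$\dist(t)$ be the distance in $H^1\times H^1$ from the solution at time $t$ to the
set of translates of the peakon \eqref{peakon}. Let $a_*\approx-0.9405$ be the
negative root of $\log(1+a)=3a$. Our main results are the following two theorems.

\begin{theorem}\label{thm-stable}
There is $a_0>0$ such that the peakon \eqref{peakon} is orbitally stable for every
$a\in(a_*,0)\cup(0,a_0)$. That is, for every $\varepsilon>0$ there is $\delta>0$
such that each solution with initial data in $\mathcal X$ and $\dist(0)<\delta$
satisfies $\dist(t)<\varepsilon$ for all $t\in[0,T)$.
\end{theorem}

\begin{theorem}\label{thm-break}
Let $a>-1$, $a\ne0$, and $\delta>0$. There is $v\in C_c^\infty(\R)$ with
$\|v\|_{H^1}+\|v'\|_{L^\infty}<\delta$ such that the solution obtained by adding $v$
to the initial velocity of the peakon has $T<\infty$ and
\[
\sup_{t<T}\dist(t)<\delta,\qquad
\limsup_{t\to T^-}\left(\|h_x\|_{L^\infty}+\|u_x\|_{L^\infty}\right)=\infty .
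\]
\end{theorem}

Theorem~\ref{thm-stable} imposes no sign condition, no decay rate, and no
quantitative bound on the slopes. In particular, it holds up to the breaking time.

The paper is organized as follows.

In Section 2, we pass to the mass coordinate and record the Riccati equations for
the slopes. Their combination with the energy flux across characteristics is due
to \cite{GHZ} for the variational wave equation and to \cite{G1} for SGN systems.

In Section 3, we treat peakons of depression. We use an identity of the type found
in \cite{CS} and the convexity condition of \cite{GSS}.

In Section 4, we treat peakons of elevation, which is the main part of the work.
The Riccati equations show that the slopes are $O(a)$, except near the two ends of
the lifespan. Under this bound, we split the perturbation into a fast wave, which
crosses the peakon, and a slow wave, which is compressed towards the crest. A
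Lyapunov functional then shows that the two waves cannot amplify each other. Virial
and monotonicity estimates in a moving frame go back to \cite{MM} and were used for
peakons in \cite{Mol}. Our one-sided variables and convolutions are modelled on
those of \cite{CS,Br}.

In Section 5, we prove Theorem~\ref{thm-break}. We follow the slope beside the crest
while the $H^1$ norm controls the remaining terms, a technique introduced in
\cite{NP,MP}. Appendices A and B contain the algebraic computations and the local
theory.

Some questions remain open. We do not decide $H^1$ stability for $a\le a_*$ or for
$a\ge a_0$, and we do not compute $a_0$. The convexity condition is reversed for
$a<a_*$, which suggests that the deepest peakons are unstable. We also do not
consider weak solutions after the breaking time.

\section{Peakons in the mass coordinate}

Define $y$ by $dy=h\,dx-hu\,dt$, and take time derivatives at fixed $y$ from now on.
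The change of variables preserves $\mathcal X$. It is continuous in $H^1$ in both
directions and maps translates to translates. We may therefore measure $\dist$ in
the variable $y$. Put
\[
\theta:=1-1/h,\qquad \sigma:=\sqrt h,\qquad j(h):=\tfrac12(h^2-1)-\log h .
\]
If the momentum flux in \eqref{SGN} is written as $hu^2+q+\frac12$, the system becomes
\begin{equation}\label{lag}
\theta_t+u_y=0,\qquad u_t+q_y=0,\qquad
h_{tt}-\sigma(\sigma h_y)_y=F:=\frac{q+\frac12}{h^2}-\frac12 .
\end{equation}
Since $\theta_{tt}=q_{yy}$, the function $\Pi:=q-\log h$ satisfies
\begin{equation}\label{Pi}
-\Pi_{yy}+\frac{\Pi}{h^4}=N:=2hu_y^2-\frac{3h_y^2}{2h^2}+\frac{j(h)}{h^4},
\qquad F=\frac{\Pi-j(h)}{h^2}.
\end{equation}
The map $(h,u)\mapsto\Pi$ is continuous from $H^1$ to $W^{1,\infty}$, because
$N\in L^1$.

A {\em solution} is a function $(h-1,u)\in C([0,T),H^1\times H^1)$ which satisfies
the first two equations in \eqref{lag} with $q=\log h+\Pi$, and for which $1/\inf h$
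and the total variations of $h_y,u_y$ are locally bounded in time. The peakon is
$h=H(y-c_0t)$, where
\[
H(0)=c_0^2,\qquad H'=-\sgn(y)(1-1/H),\qquad u=c_0\theta,\qquad q=c_0^2\theta .
\]
It satisfies the equations away from the crest by substitution. It is a solution
on the whole line because $\Pi_y=(c_0^2-H)H'/H^2$ is continuous at the crest.

Let $D_\pm:=\partial_t\pm\sigma\partial_y$, $R:=D_+h$, and $S:=D_-h$. The last
equation in \eqref{lag} gives
\begin{equation}\label{ric}
D_-R=\frac{R^2-S^2}{8h}+F,\qquad D_+S=\frac{S^2-R^2}{8h}+F .
\end{equation}
The densities of $E$ and $P$ are $e:=\frac12(u^2+h\theta^2+h_t^2+hh_y^2)$ and
$p:=\theta u-h_th_y$. By \eqref{lag},
\begin{equation}\label{laws}
e_t+(qu-hh_th_y)_y=0,\qquad p_t+(e+\theta q-h\theta^2)_y=0 .
\end{equation}
Hence, along a characteristic $Y'=\pm\sigma(t,Y)$,
\begin{equation}\label{flux}
\frac{d}{dt}\int_{Y(t)}^\infty e\,dy
=\Big[qu\mp\tfrac12\sigma(u^2+h\theta^2)\mp\tfrac12\sigma(D_\pm h)^2\Big]_{y=Y(t)} .
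\end{equation}

The next two lemmas are proved in Appendix B.

\begin{lemma}\label{lem-local}
For every datum in $\mathcal X$ there is a unique maximal solution. If $T<\infty$,
then $\|R\|_{L^\infty}+\|S\|_{L^\infty}+1/\inf h$ is unbounded as $t\to T^-$. For each
$t_0<T$, the solution on a short interval $[t_0,t_0+\tau]$ is the limit in $C_tH^1$
of the smooth solutions issued from mollifications of $(h,u)(t_0)$.
\end{lemma}

It follows that $E$ and $P$ are conserved and that \eqref{ric}, \eqref{laws} hold in
distributions. The characteristic flows are bi-Lipschitz, so \eqref{ric} and
\eqref{flux} hold along almost every characteristic.

\begin{lemma}\label{lem-finite}
Fix $a$ and $t_0>0$. Let $v(t)$ be the difference between a solution and the
travelling peakon. There is $C=C(a,t_0)$ such that, if $\|v(0)\|_{H^1}\le1/C$, then
$\|v(t)\|_{H^1}^2\le C\|v(0)\|_{H^1}$ for $t\in[0,t_0]\cap[0,T)$.
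\end{lemma}

For a constant $c>0$, a dot denotes $\partial_t+c\partial_y$. We set
\begin{equation}\label{wkb}
w:=u-c\theta,\quad k:=\dot h=-h^2w_y,\quad b:=c^2-h,\quad
\Gamma(h):=\int_{c^2}^h(c^2-z)\left(1-\frac1z\right)dz .
\end{equation}

\begin{lemma}\label{lem-identity}
Let $\iota=\sgn y$ and $g=\theta+\iota h_y$. Then
\begin{equation}\label{density}
cp-e=\tfrac12(bg^2-w^2-k^2)-\iota\,\partial_y\Gamma(h),\qquad y\neq0,
\end{equation}
and, with $d(c):=2\Gamma(1)=1-c^4+4c^2\log c$,
\begin{equation}\label{identity}
E-cP-d(c)=\frac12\int_\R(w^2+k^2-bg^2)\,dy-2\Gamma(h(0)).
\end{equation}
The peakon of speed $c_0$ has $P=-d'(c_0)$ and $E=d(c_0)-c_0d'(c_0)$.
\end{lemma}

\begin{proof}
Completing the squares gives $e-cp=\frac12(w^2+k^2)-\frac12b(\theta^2+h_y^2)$. This
is \eqref{density}, and integration over the two half-lines gives \eqref{identity}.
For the peakon, $g=0$ and the right side of \eqref{identity} is $O((c-c_0)^2)$.
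\end{proof}

For later use, note that
\begin{equation}\label{d2}
d''(c_0)=4\left(\log(1+a)-3a\right).
\end{equation}
This is positive for $a_*<a<0$ and negative for $a>0$.

\section{Peakons of depression}

Here we prove Theorem~\ref{thm-stable} for $a\in(a_*,0)$. Take $\varepsilon$ so small
that $\dist\le\varepsilon$ forces $\sqrt{\min h}$ into a compact interval around
$c_0$ on which $d''>0$. Suppose that the conclusion fails. Then there are solutions
with $\dist(0)\to0$ and times at which $\dist=\varepsilon$. Let $(h_n,u_n)$ be the
states at these times, translated so that $h_n(0)=\min h_n=:c_n^2$.

Apply \eqref{identity} with $c=c_n$. Conservation of $E$ and $P$ gives
\[
\frac12\int_\R\left(w_n^2+k_n^2+(h_n-c_n^2)g_n^2\right)dy
+\left[d(c_n)-d(c_0)-d'(c_0)(c_n-c_0)\right]\to0 .
\]
Both terms are nonnegative. Hence $c_n\to c_0$, and the integral tends to zero.

Let $(h,u)$ be a weak $H^1$ limit of a subsequence. Convergence is locally uniform,
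so lower semicontinuity gives
\[
u=c_0\theta,\qquad h\ge h(0)=c_0^2,\qquad (h-c_0^2)g^2=0 .
\]
On each component of $\{h>c_0^2\}$ we have $\iota h_y=(1-h)/h$. Thus $h$ increases
outwards on this component and never returns to $c_0^2$. Consequently $h=c_0^2$ on
an interval containing $0$, and $h$ coincides with the two peakon tails outside it.

If this interval had positive length, $E(h,u)$ would exceed the energy of the
peakon, contrary to lower semicontinuity. So $(h,u)$ is the peakon and
$E(h_n,u_n)\to E(h,u)$. The vector
$(u_n,\sigma_n\theta_n,h_n^2u_{n,y},\sigma_nh_{n,y})$ then converges weakly in $L^2$
with convergence of norms, hence strongly. This gives convergence in $H^1$ and
contradicts $\dist=\varepsilon$.

\section{Peakons of elevation}

Let $a>0$ be small. In this case the integrand in \eqref{identity} is indefinite,
and we must use the dynamics. We begin with a bound on the slopes.

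\begin{lemma}\label{lem-slope}
There is an absolute constant $K$ with the following property. If $\dist\le a$ on
$[t_0-1/a,t_0+1/a]\subset[0,T)$, then $|R|+|S|\le Ka$ at time $t_0$.
\end{lemma}

\begin{proof}
On this interval, $u$, $\theta$, $q$ are $O(a)$, while $F$ and $E$ are $O(a^2)$. By
\eqref{flux}, $\int R^2dt=O(a)$ along almost every characteristic $Y'=\sigma$. Then
\eqref{ric} gives
\[
S(t)=S(t_0)+\int_{t_0}^t\frac{S^2}{8h}\,dt'+O(a),\qquad |t-t_0|\le1/a .
\]
Suppose that $S(t_0)\ge Ka/2$ with $K$ large. Then
$S(t)\ge Ka/4+\frac1{10}\int_{t_0}^tS^2dt'$ for $t\geq t_0$, so $S$ is unbounded
before $t_0+40/(Ka)$. This is impossible. The case $S(t_0)\le-Ka/2$ is excluded in
the same way, backwards in time. The argument for $R$ is identical.
\end{proof}

In Lemmas~\ref{lem-m}--\ref{lem-L} we consider a smooth solution such that
\begin{equation}\label{hyp}
\dist(t)\le\delta,\qquad |R|+|S|\le10Ka .
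\end{equation}
The parameters are chosen in the following order: a small absolute constant
$\ell>0$, then $a\ll\ell$, then $\delta$. Constants in $\lesssim$ and $O(\cdot)$, as
well as the positive constants $C$ and $\alpha$, do not depend on $a$, $\delta$, or
the solution. They may depend on $\ell$, except when a factor $\ell$ is displayed.
The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$ for fixed $a$.
In particular, $o(1)$ absorbs negative powers of $a$.

\medskip
\noindent{\em One-sided variables.}
Put $U:=u+\sigma\theta$ and $V:=u-\sigma\theta$. For each sign $\iota=\pm$, define
on the whole line
\begin{gather*}
L:=1+\iota h^2\partial_y,\qquad g:=L\theta=\theta+\iota h_y,\qquad f:=Lu=u-\iota h_t,\\
r:=f-\sigma g=V-\iota R,\qquad s:=f+\sigma g=U-\iota S,\qquad
\mu:=Lq-hg=q-h\theta+\iota h^2\Pi_y .
\end{gather*}
The sign is shown as a subscript when needed. For a peakon of any speed, $g_\iota$,
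$f_\iota$, $r_\iota$, $s_\iota$, and $\mu_\iota$ vanish on the side $\iota$ of the
crest. We regard $r$ as the fast wave and $s$ as the slow wave. By \eqref{hyp}, the
functions $g,f,r,s$ are $O(a)$ pointwise.

Write $\{A,B\}:=A_yB_t-A_tB_y$. The following exact equations are derived in
Appendix A:
\begin{align}
\mu-\iota h^2\mu_y&=\tfrac12h^2g^2+2h^3\{h,u\},\label{eq-mu}\\
D_-r&=\iota\Big[\frac{s^2-r^2}{8h}-\frac{gV}{2\sigma}-\frac{\mu}{h^2}\Big],\label{eq-r}\\
(s^2)_t+(\sigma s^2)_y&=\iota\Big[\frac{us^2}{2h}+\frac{rs(r-s-2U)}{4h}
-\frac{2s\mu}{h^2}\Big],\label{eq-s}\\
\tfrac14(r^2+s^2)_t+\tfrac14\big(\sigma(s^2-r^2)\big)_y
&=\iota\Big[\frac{ug^2}{2}-\frac{f\mu}{h^2}\Big].\label{eq-e}
\end{align}

\medskip
\noindent{\em The position of the wave.}
Define
\[
m_\iota:=\mathcal K_\iota(s_\iota^2),\qquad
\mathcal K_\iota\phi(y):=\int_{\iota(y'-y)>0}e^{-|y'-y|}\phi(y')\,dy',
\]
so that $\iota m_y=m-s^2$. The functions $m_\pm$ differ uniformly by $o(1)$ from
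those of a translated peakon. Within distance $3\ell$ of its crest we have
$s_+^2+s_-^2\ge2U^2\ge2a^2$ and $m_++m_-\lesssim a^2\ell$. Hence
\begin{equation}\label{mono}
(m_+-m_-)_y=m_++m_--s_+^2-s_-^2\le-a^2
\end{equation}
there. So $m_+-m_-$ has a unique zero $\xi(t)$ near the crest, at distance $o(1)$
from it.

From now on we write $y$ for $y-\xi(t)$. The operators $\partial_t$, $D_\pm$, and the
dot keep their meaning in the fixed frame. A subscript $0$ on $h,u,\theta,\sigma,b,
\lambda,R$ denotes the value at $y=0$. One-sided variables without a subscript are
taken with $\iota=\sgn y$. With this convention,
$\|r\|_{L^2}+\|s\|_{L^2}+\|m\|_{L^\infty}=o(1)$.

Let $G:=m_\pm(0)$. The slow wave near the crest generates a contribution to $r$,
which we remove by setting
\[
\lambda:=\frac1{16h\sigma},\qquad \hat r:=r-\lambda m,\qquad
Z:=\tfrac12(\hat r_++\hat r_-)(0)=V(0)-\lambda_0G .
\]
Introduce the weights and the norm
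\[
\psi:=e^{-|y|/2},\qquad \rho:=\min(1,|y|+G/a^2),\qquad \|\phi\|^2:=\int_\R\psi\phi^2dy .
\]
The size of the perturbation near the wave is measured by
\begin{gather*}
\N_f^2:=Z^2+\|\hat r\|^2,\qquad \N_s:=a\|\rho s\|,\qquad \N^2:=\N_f^2+\N_s^2,\\
\Out_\pm:=\int_{\pm y>\ell}\psi(r^2+a^2s^2)\,dy .
\end{gather*}

We shall use three elementary facts on each half-line. They follow from variation
of constants and the inequalities of Young and Hardy.
\begin{itemize}
\item[(i)] If $Lv=\phi$, then $\|v\|+\|v_y\|\lesssim|v(0)|+\|\phi\|$.
\item[(ii)] If $v$ is bounded and $v-\iota h^2v_y=\phi$, then
$\|v\|+|v(0)|\lesssim\|\phi\|$.
\item[(iii)] $\|\mathcal K\phi\|\lesssim\|\min(1,|y|)\phi\|$ and
$\|\mathcal K\phi\|+|\mathcal K\phi(0)|\lesssim\int\psi^{1/2}|\phi|$.
\end{itemize}

\begin{lemma}\label{lem-m}
We have $\|m\|+\|r\|\lesssim\N$ and $\|\rho m\|+\int\psi\rho s^2+G^2=o(1)\N$.
\end{lemma}

\begin{proof}
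Since $m\lesssim a\mathcal K|s|$, (iii) gives $\|m\|\lesssim\N_s$, and the bound for
$r$ follows. Next,
$\int\psi^{1/2}\rho s^2\le\|s\|_{L^2}\|\rho s\|=o(1)\N$. The remaining bounds follow
from this estimate and (iii), because $\rho m\le\mathcal K(\rho s^2)$ and
$G^2\le a^2\int\psi\rho s^2$.
\end{proof}

\medskip
\noindent{\em The speed of the wave.}
Let $\chi:=\min(1,e^{(\ell-|y|)/2})$. By \eqref{density},
\begin{equation}\label{J}
\mathcal J(c):=\int\chi(cp-e)\,dy+\int|\chi'|\,\Gamma(h)\,dy
=\frac12\int\chi(bg^2-w^2-k^2)\,dy+2\Gamma(h_0).
\end{equation}
At the peakon, $\partial_c\mathcal J(c_0)=0$ and
$\partial_c^2\mathcal J(c_0)=-8a+O(a^2)$. Hence $\mathcal J$ has a unique critical
point $c=c_0+o(1)$ near $c_0$. We use this value of $c$ from now on and write
$\mathcal J=\mathcal J(c)$. Since $\partial_c\mathcal J=0$, the parameter $c$ may be
held fixed when $\mathcal J$ is differentiated in time. It is also held fixed in
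all dotted expressions.

Define
\begin{equation}\label{nk}
\begin{gathered}
n:=Lw=w-\iota k=\frac{(c+\sigma)r-(c-\sigma)s}{2\sigma},\qquad
\zeta:=q-2cu+c^2\theta,\\
\kappa:=bg+2cn=\frac{(c+\sigma)^2r-(c-\sigma)^2s}{2\sigma}.
\end{gathered}
\end{equation}
Direct substitution gives
\begin{equation}\label{zeta}
\begin{gathered}
\dot w=-\zeta_y,\qquad \{h,u\}=-h_y\zeta_y+k^2/h^2,\qquad L\zeta=\mu-\kappa,\\
\zeta=\tfrac12(\mu_++\mu_-)-2cV+(c-\sigma)^2\theta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-static}
Let $\gamma:=c-\sigma_0$ and $\nu:=\mu-m/(8h)$. Then
\begin{gather}
\gamma\theta_0=\lambda_0G+O(a\N),\qquad \|w\|+\|k\|+\|(c-\sigma)s\|\lesssim\N,\label{st1}\\
\|\zeta\|+\|\zeta_y\|\lesssim\N_f+a\N,\qquad \|\nu\|+|\nu_\pm(0)|\lesssim a\N.\label{st2}
\end{gather}
\end{lemma}

\begin{proof}
The equation $\partial_c\mathcal J=0$ reads
\[
\int\chi(cg^2+w\theta-kh_y)\,dy=4c\,\theta_0b_0+O(b_0^2),\qquad
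b_0=2\sigma_0\gamma+\gamma^2 .
\]
Since $g^2=(s-r)^2/(4h)$, Lemma~\ref{lem-m} gives $\int\chi g^2=G/(2h_0)+o(1)\N$.
Thus $\Delta:=\gamma\theta_0-\lambda_0G$, which is $o(1)$, satisfies
\[
|\Delta|\lesssim\gamma^2+a(\|w\|+\|k\|)+o(1)\N .
\]
We have $|\gamma|\lesssim(G+|\Delta|)/a$ and
$|c-\sigma|\lesssim|\gamma|+a\min(1,|y|)$. Therefore
\[
\gamma^2=o(1)(\N+|\Delta|),\qquad \|(c-\sigma)s\|\lesssim\N+o(1)|\Delta| .
\]
As $w(0)=Z-\Delta$, (i) and \eqref{nk} give $\|w\|+\|k\|\lesssim\N+|\Delta|$. So
$|\Delta|\lesssim a\N+a|\Delta|$, and \eqref{st1} follows.

By \eqref{eq-mu}, \eqref{zeta}, and $\iota m_y=m-s^2$,
\[
\nu-\iota h^2\nu_y=O\big(a(|r|+m+|\zeta_y|+|k|)\big).
\]
Hence (ii) gives $\|\nu\|+|\nu_\pm(0)|\lesssim a\N+a\|\zeta_y\|$. Since
$2\sigma\lambda=1/(8h)$, equations \eqref{nk} and \eqref{zeta} also give
\begin{align*}
L\zeta&=\nu-2\sigma\hat r+O(a|r|+a|(c-\sigma)s|),\\
\zeta(0)&=\tfrac12(\nu_++\nu_-)(0)-2cZ-2\gamma\lambda_0G+\gamma^2\theta_0 .
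\end{align*}
The last two terms in $\zeta(0)$ are $o(1)\N$. Applying (i) and absorbing
$a\|\zeta_y\|$ proves \eqref{st2}.
\end{proof}

In particular,
\begin{equation}\label{mu}
\|\mu\|\lesssim\N,\qquad \|\rho\mu\|\lesssim a\N .
\end{equation}
Integration by parts in \eqref{eq-s} gives, for either sign and every $y$,
\begin{equation}\label{Dm}
D_+m(y)=\int_{\iota(y'-y)>0}e^{-|y'-y|}
\Big[\iota\Big(\sigma(y)-\sigma+\frac{u}{2h}\Big)s^2+O(a|rs|+|s\mu|)\Big]dy',
\end{equation}
where functions without an argument are evaluated at $y'$. With Lemma~\ref{lem-m},
this yields
\begin{equation}\label{Dm2}
\|D_+m\|\lesssim a\N,\qquad D_+m_\pm(0)=\pm\frac{u_0}{2h_0}G+o(1)\N .
\end{equation}
Differentiating the equation $m_+=m_-$ at $\xi(t)$ and using \eqref{mono}, we obtain
\begin{equation}\label{xi}
-o(1)\N\le\xi'-\sigma_0\le CG/a+o(1)\N .
\end{equation}
Thus $\xi'-c=o(1)$. Moreover, $c-\sigma$ and $\xi'-\sigma$ are positive and comparable
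to $a$ for $|y|\ge\ell/2$.

\medskip
We now construct four dissipative quantities. The first one controls the fast wave
in terms of what arrives from the right.

\begin{lemma}\label{lem-fast}
There is a functional $\mathcal B$, comparable to $\N_f^2$, such that
\[
\mathcal B'\le-\alpha\N_f^2+C\Out_++Ca\N^2 .
\]
\end{lemma}

\begin{proof}
We have $D_-m=D_+m+2\iota\sigma(s^2-m)$. The term $s^2$ in \eqref{eq-r} therefore
cancels in the equation for $\hat r$:
\[
D_-\hat r=\iota\Big[\frac m{8h}-\frac\mu{h^2}-\frac{r^2}{8h}-\frac{gV}{2\sigma}\Big]
-\lambda D_+m-\lambda'(h)Sm .
\]
Since $V=w+(c-\sigma)\theta$, Lemma~\ref{lem-static} and \eqref{Dm2} give
$\|D_-\hat r\|\lesssim a\N$.

Next, $Z$ is the value at $y=0$ of $\mathcal Z:=V-\frac12\lambda(m_++m_-)$. From
\eqref{lag},
\[
D_+V=-\Pi_y-\Big(\frac{2\sigma}{h^2}+\frac\theta{2\sigma}\Big)R,\qquad
V_y=-\frac R{h^2}-\frac{\theta(R-S)}{4h}.
\]
At $y=0$ we have $2h^2\Pi_y=\nu_+-\nu_-=O(a\N)$ and $(m_++m_-)_y=s_-^2-s_+^2=4US$.
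Since $2\lambda U=\theta/(4h)+2\lambda V$, the terms $\theta S$ cancel, and
$\mathcal Z_y(0)=O(|R_0|+a|Z|+aG)$. We insert these relations, \eqref{Dm2}, and
\eqref{xi} into $Z'=D_+\mathcal Z+(\xi'-\sigma)\mathcal Z_y$. With $x:=\hat r_+(0)$,
the result is
\[
Z'=-(2+O(a))R_0+O(a\N),\qquad R_0=Z-x,\qquad \hat r_-(0)=2Z-x .
\]

Let $\omega=\psi$ for $y<0$ and $\omega=\Lambda^2e^{(\ell-|y-\ell|)/2}$ for $y>0$.
Define $\mathcal B:=\Lambda Z^2+\int\omega\hat r^2$. Then
\begin{align*}
\mathcal B'={}&(\sigma_0+\xi')\left[(2Z-x)^2-\Lambda^2x^2\right]
-\Lambda(4+O(a))Z(Z-x)\\
&-\int_{y\ne0}(\sigma+\xi')\,\omega'\hat r^2\,dy+O(a\N^2).
\end{align*}
For a large absolute constant $\Lambda$, the first line is at most $-Z^2$. We have
$\omega'\gtrsim\psi$ for $y<\ell$, $y\neq0$. The integral over $y>\ell$ is
$O(\Out_+)+o(1)\N^2$ by Lemma~\ref{lem-m}.
\end{proof}

The second quantity is the energy of the perturbation away from the crest. It needs
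a cubic correction, because cubic terms at infinity are not controlled by $\N$.

\begin{lemma}\label{lem-outer}
There are functionals $\mathcal I_\pm\gtrsim\int_{\pm y>\ell}(r^2+s^2)\,dy$ such that
\[
\mathcal I_+'\le-\alpha\Out_++Ca\N^2,\qquad a\,\mathcal I_-'\le C\N^2 .
\]
\end{lemma}

\begin{proof}
Fix $\iota$ and work on the half-line $\iota y>\ell/2$. Let
$A:=(e^{-\ell/4}-\psi)^M$, where $M\geq2$ is chosen below. Then
$\frac M2\psi A\le|A'|\lesssim\psi$, and $|A'|\gtrsim\psi$ for $|y|\ge\ell$.

Take a smooth $\phi\ge0$ with integral one, supported in $\ell<\iota y<2\ell$. Write
$u=u_1+u_2$, where
\[
Lu_1=f,\qquad \int\phi u_1\,dy=0,\qquad Lu_2=0 .
\]
By variation of constants,
\[
|u_2|+|u_{2,y}|\lesssim ae^{-0.9|y|},\qquad \|u_1\|_{L^\infty}=o(1),\qquad
\int Wu_1^2\lesssim\int Wf^2
\]
for $W=A$, $|A'|$, and $\psi$. For the last estimate near $|y|=\ell/2$, note that
$W(y)\lesssim W(y')$ when $|y|\le|y'|\le2\ell$. Differentiating the definition gives
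\[
L\dot u_2=2ku_2/h,\qquad
\int\phi\dot u_2=\int\phi\,(-\zeta_y-cw_y)+(c-\xi')\int\phi'u_1=O(\N).
\]
Hence $|\dot u_2|\lesssim\psi\N$.

Substitute $f=Lu_1$, integrate by parts, and use \eqref{eq-mu}. This gives
\[
\iota\int A\Big(\frac{ug^2}2-\frac{f\mu}{h^2}\Big)
=\iota\int A\Big(\frac{u_2g^2}2-2hu_1\{h,u\}\Big)+\int A'u_1\mu .
\]
The part of the bracket that is not localized is a divergence:
\[
2hu_1\{h,u_1\}=(hh_yu_1^2)_t-(hh_tu_1^2)_y .
\]
We therefore define $\mathcal I_\iota:=\int A\big[\frac14(r^2+s^2)+\iota hh_yu_1^2\big]$.
Since $h_y=O(a)$, this is comparable to $\int A(r^2+s^2)$. By \eqref{eq-e},
\begin{align*}
\mathcal I_\iota'={}&-\frac14\int A'\left[(\xi'-\sigma)s^2+(\xi'+\sigma)r^2\right]
+\frac\iota2\int Au_2g^2\\
&+\int A'u_1\mu-2\iota\int Ahu_1(h_y\dot u_2-ku_{2,y})
-\iota\int A'h\,(k+(\xi'-c)h_y)\,u_1^2 .
\end{align*}
Choose $M$ so large that the second term is at most half of the first in absolute
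value. By \eqref{st1} and \eqref{mu}, the third and fourth terms are
$O\big(a\N(\int|A'|f^2)^{1/2}\big)$. The last term is $o(1)\N^2$.

For $\iota=+$, the first term is at most $-\alpha\int A'(r^2+as^2)$, and Young's
inequality gives the claim. For $\iota=-$, every term is $O(\N^2/a)$.
\end{proof}

The third quantity is $\mathcal J$. It transfers control of the slow wave from the
right side of the crest to the left side. Since it comes from exact conservation
laws, it produces no error term at the crest.

\begin{lemma}\label{lem-J}
We have $\mathcal J'\le-\alpha\Out_-+C\Out_++C(\N_f+a\N)\N$.
\end{lemma}

\begin{proof}
As shown in Appendix A, $\partial_t(cp-e)+c\,\partial_y(cp-e)=\Phi_y$, where
\begin{equation}\label{Phi}
\Phi+\iota b\theta k=cn^2+\zeta w+\kappa(w-n).
\end{equation}
Also $\dot\Gamma=b\theta k$ and $|\chi'|=-\iota\chi'$. Differentiating the first
expression in \eqref{J} and using \eqref{density}, we find
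\[
\mathcal J'=-\int\chi'\left[cn^2+\zeta w+\kappa(w-n)\right]dy
+\frac{c-\xi'}2\int\chi'(bg^2-w^2-k^2)\,dy .
\]
The weight $\chi'$ vanishes for $|y|<\ell$ and is a positive constant times
$-\iota\psi$ for $|y|>\ell$. Thus the last term is $o(1)\N^2$. For $|y|>\ell$,
\eqref{nk} gives
\[
\alpha a^2s^2-Cr^2\le n^2\le C(r^2+a^2s^2),\qquad |\kappa|\lesssim|r|+a^2|s| .
\]
By Lemma~\ref{lem-m}, the weighted norm of $r$ on this set is at most
$\N_f+o(1)\N$. The claim now follows from Lemma~\ref{lem-static}.
\end{proof}

The fourth quantity controls the slow wave near the crest. Its weight is $m$ taken
with the opposite sign. The resulting decay rate does not depend on the shape of
the perturbation, which may be concentrated on an arbitrarily small scale.

\begin{lemma}\label{lem-core}
There is a functional $\mathcal C$ with $|\mathcal C|\lesssim a\int\psi\rho s^2$ such that
\[
\mathcal C'\le-\alpha\N_s^2+C(\Out_++\Out_-)+Ca\N^2 .
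\]
\end{lemma}

\begin{proof}
Put $\beta:=m_{-\iota}$, where $\iota=\sgn y$. For $0<y<2\ell$,
\[
\beta=e^{-y}G+\int_0^ye^{y'-y}s_-^2\,dy',\qquad G\ge e^{-y}\int_0^ys_+^2\,dy',\qquad
2a^2\le s_+^2+s_-^2\lesssim a^2 .
\]
The case $y<0$ is symmetric. Hence $\beta$ is comparable to $G+a^2|y|=a^2\rho$ for
$|y|<2\ell$, with constants independent of $\ell$.

We claim that
\begin{equation}\label{Dbeta}
D_+\beta=-\iota\,\frac a2\,(1+O(\ell))\,\beta+O(a^2\N),\qquad |y|<2\ell .
\end{equation}
Take $y>0$ and use \eqref{Dm} for $m_-$. The coefficient of $s_-^2$ equals
$-\frac a2(1+O(\ell))$ for $|y'|<2\ell$. The contribution of $y'<-2\ell$ is $o(1)\N$,
and so is that of the remainder terms over $y'<0$. For $0<y'<y$ we have
$r_-=2V-r_+$. Comparison with the peakon, where $V=(c_0-\sigma)\theta$ and
$\mu_-=2(c_0^2-h)\theta$ on the right of the crest, gives
$|V|+|\mu_-|\lesssim a^2\ell$. So the remainder terms on $(0,y)$ contribute
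$O(a^2\N)+O(a^3\ell y)$, and $a^3\ell y\lesssim a\ell\beta$. The case $y<0$ is the
same, and \eqref{Dbeta} follows.

Let $\chi_0$ be a smooth cutoff, equal to one on $[-\ell,\ell]$ and supported in
$(-2\ell,2\ell)$. Define
\[
\mathcal C:=a^{-3}\int\iota\,\chi_0\,\beta^2s^2\,dy .
\]
By \eqref{eq-s} and \eqref{Dbeta}, and since $\ell$ is small,
\[
\iota\left[(\beta^2s^2)_t+(\sigma\beta^2s^2)_y\right]
\le-\frac a4\beta^2s^2+Ca^2\N\beta s^2+C\beta^2(a|rs|+|s\mu|).
\]
Multiply by $a^{-3}\chi_0$ and integrate. The first term gives at most
$-\alpha a^2\int_{|y|<\ell}\rho^2s^2$. The second is $o(1)\N^2$ by Lemma~\ref{lem-m},
and the third is $O(a\N^2)$ by \eqref{mu}. The derivative of $\chi_0$ contributes
$O(\Out_++\Out_-)$. Finally, the boundary term at $y=0$ is
\[
a^{-3}(\sigma_0-\xi')\,G^2(s_+^2+s_-^2)(0)\le o(1)\N^2,
\]
by the lower bound in \eqref{xi} and Lemma~\ref{lem-m}.
\end{proof}

A suitable combination of these quantities is both decreasing and positive.

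\begin{lemma}\label{lem-L}
There are positive constants $\epsilon_1,\epsilon_2,\Lambda_1,\Lambda_2$ such that,
for all sufficiently small $a$, the functional
\[
\mathcal L:=\mathcal J+\epsilon_1\mathcal C+\Lambda_1\mathcal B
+\Lambda_2\mathcal I_++\epsilon_2a\,\mathcal I_-
\]
satisfies $\mathcal L'\le-\alpha\N^2$ and
\begin{equation}\label{coercive}
\mathcal L\gtrsim G^2/a+\N^2+a\int_{|y|>\ell}(r^2+s^2)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We first bound $\mathcal J$ from below. Put $X:=G/(4h_0)$. By Lemma~\ref{lem-m} and
\eqref{st1},
\[
X_\pm:=\int_{0<\pm y<\ell}g^2\,dy=X+o(1)\N,\qquad b_0=\frac X{2\theta_0}+O(\N).
\]
We have $\iota b_y=\theta-g$ and $g\le\frac34a+g^2/(3a)$. Hence, for $|y|<\ell$,
\[
b(y)\ge b_0+\frac a5|y|-\frac1{3a}\Big|\int_0^yg^2dy'\Big| .
\]
Multiplying by $g^2/2$ and integrating gives
\[
\frac12\int_{|y|<\ell}bg^2\,dy\ge\sum_\pm\Big(\frac{b_0X_\pm}2-\frac{X_\pm^2}{12a}\Big)
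+\frac a{10}\int_{|y|<\ell}|y|g^2\,dy .
\]
Also $2\Gamma(h_0)=-(1+o(1))\theta_0b_0^2$. The terms without $|y|$ add up to
\[
\Big(\frac12-\frac16-\frac14+O(a)\Big)\frac{X^2}a+O(X\N+a\N^2)
\ge\frac{X^2}{20a}-Ca\N^2 .
\]
Since $b\gtrsim a$ for $|y|>\ell$, \eqref{J} and \eqref{st1} give
\[
\mathcal J\ge\alpha\Big(\frac{G^2}a+a\int\psi\min(1,|y|)\,g^2\,dy\Big)-C\N^2 .
\]
Let $\mathcal D:=a\int\psi\rho s^2$. We have $s^2\lesssim g^2+r^2$ and
$\int\psi s^2\lesssim G+\int\psi\min(1,|y|)s^2$. So $\mathcal D$ is bounded by a
constant times the expression in parentheses, plus $Ca\N^2$. As
$\N_s^2\le a\mathcal D$ and $G^2/a\le\mathcal D$, we conclude that
\begin{equation}\label{Jlow}
\mathcal J\ge\alpha\mathcal D-C\N_f^2 .
\end{equation}

Now choose $\epsilon_1$ small. By \eqref{Jlow}, Lemmas~\ref{lem-J} and
\ref{lem-core}, and Young's inequality,
\[
\mathcal J+\epsilon_1\mathcal C\ge\alpha\mathcal D-C\N_f^2,\qquad
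(\mathcal J+\epsilon_1\mathcal C)'\le-\alpha\N_s^2+C\N_f^2+C\Out_++Ca\N^2 .
\]
Choose $\Lambda_1$ large to absorb $\N_f^2$ in both inequalities by
Lemma~\ref{lem-fast}. Choose $\Lambda_2$ large to absorb $\Out_+$, and then
$\epsilon_2$ small, by Lemma~\ref{lem-outer}. None of these constants depends on
$a$, so the remaining term $Ca\N^2$ is absorbed for small $a$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm-stable}. Fix $a>0$ small. The
functional $\mathcal L$ is defined and continuous on an $H^1$ neighbourhood of the
set of translates of the peakon. It is translation invariant and vanishes at the
peakon.

Lemma~\ref{lem-L} extends to solutions in $\mathcal X$ with $|R|+|S|\le Ka$, in the
sense that $\mathcal L$ is nonincreasing and \eqref{coercive} holds. Indeed, by
\eqref{apriori}, the smooth approximations in Lemma~\ref{lem-local} satisfy
\eqref{hyp} on a short time interval independent of the mollification. Both
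statements pass to the limit in $H^1$.

Given $\varepsilon>0$, choose $\delta$ so small that Lemma~\ref{lem-L} applies with
$2\delta$. By Lemma~\ref{lem-finite}, we may also require that
\begin{equation}\label{margin}
\dist(t)\le\delta\quad\Longrightarrow\quad
\dist<\min(\varepsilon,a)\ \mbox{ on }\ [t,t+2/a]\cap[0,T).
\end{equation}
It suffices to show that $\dist<\delta$ on $[0,T-1/a)$ when $\dist(0)$ is small
enough, since \eqref{margin} covers the rest of the lifespan.

Suppose not. Then there are solutions with $\dist(0)\to0$ and first times
$t_n<T_n-1/a$ at which $\dist=\delta$. By Lemma~\ref{lem-finite}, $t_n>1/a$ for large
$n$, and $\dist(1/a)\to0$. By \eqref{margin} and Lemma~\ref{lem-slope}, we have
$|R|+|S|\le Ka$ on $[1/a,t_n]$. Hence $\mathcal L(t_n)\le\mathcal L(1/a)\to0$.

Let $(h_n,u_n)$ be the states at $t_n$, centred at $\xi(t_n)$. Since
$\int_{|y|<\ell}s^2\lesssim G$ and $\|r\|\lesssim\N$, inequality \eqref{coercive} gives
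\[
L\theta_n\to0\ \mbox{ and }\ Lu_n\to0\ \mbox{ in }L^2(\R),\qquad
u_n(0)-\sigma_n(0)\theta_n(0)\to0 .
\]
Along a subsequence, $h_n$ converges locally uniformly. Variation of constants on
each half-line then shows that $(h_n,u_n)$ converges in $H^1$ to a peakon of some
speed $\tilde c>1$. By Lemma~\ref{lem-identity} and \eqref{d2}, the energy of peakons
is strictly increasing for speeds greater than one. Conservation of $E$ therefore
gives $\tilde c=c_0$. This contradicts $\dist(t_n)=\delta$ and proves
Theorem~\ref{thm-stable}.

\section{Breaking at the crest}

Here we prove Theorem~\ref{thm-break}. Let $a>-1$, $a\ne0$, and put
$\theta_*:=a/(1+a)$ and $S_*:=2c_0|\theta_*|$. At the crest of the peakon,
\begin{equation}\label{crest}
h=c_0^2,\qquad F=-\frac{\theta_*^2}2=-\frac{S_*^2}{8c_0^2},\qquad
qu-\tfrac12\sigma(u^2+h\theta^2)=0 .
\end{equation}
The one-sided limit of $S$ at the crest equals $S_*$, from the right if $a>0$ and
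from the left if $a<0$.

Take $\phi\in C_c^\infty(\R)$ with $|\phi'|\le1$ and $\phi'=1$ near $0$. Let
\[
v(x):=-\eta\,\tau\,\phi(x/\tau),\qquad \eta:=\delta/2 .
\]
Then $\|v'\|_{L^\infty}\le\eta$, and $\|v\|_{H^1}\to0$ as $\tau\to0$. The perturbation
changes the initial value of $S$ by $-hv'$. Hence $S\ge S_*+\frac12\eta c_0^2$
initially, on a small interval adjacent to the crest.

The solution of
\begin{equation}\label{ode}
z'=\frac{z^2-S_*^2}{8c_0^2},\qquad z(0)=S_*+\tfrac14\eta c_0^2,
\end{equation}
blows up at a finite time $t_*$, which does not depend on $\tau$. We claim that
$T\le t_*+1$ for small $\tau$.

Suppose that $T>t_*+1$ along a sequence $\tau\to0$. By Lemma~\ref{lem-finite}, the
solutions converge to the peakon in $C([0,t_*+1],H^1)$. Choose characteristics
$Y'=\sigma$ along which \eqref{ric} and \eqref{flux} hold, starting in the above
interval with $Y(0)\to0$. Since $\sqrt H$ is Lipschitz, $Y(t)\to c_0t$ uniformly.
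Thus $h$, $F$, $q$, and $u$ converge uniformly along $Y$ to their values at the
crest. Moreover, $\int_{Y(t)}^\infty e\,dy$ converges uniformly to a constant. By
\eqref{flux} and \eqref{crest}, $\int_0^{t_*+1}R^2dt\to0$ along $Y$. Then \eqref{ric}
gives
\[
S(t)\ge S_*+\tfrac13\eta c_0^2+\int_0^t\frac{(1-\epsilon_\tau)S^2-S_*^2}{8c_0^2}\,dt',
\qquad \epsilon_\tau\to0 .
\]
By comparison with \eqref{ode}, $S$ is unbounded before time $t_*+1$ for small
$\tau$. This contradiction proves the claim.

For small $\tau$, Lemma~\ref{lem-finite} now gives $\sup_{t<T}\dist(t)<\delta$ and a
positive lower bound for $h$ on $[0,T)$. By Lemma~\ref{lem-local}, the slopes are
unbounded as $t\to T^-$. This proves Theorem~\ref{thm-break}.

\appendix

\section{Derivation of the one-sided equations}

Substituting $h_y=\iota(g-\theta)$ in the last equation of \eqref{lag} gives
\[
h_{tt}=\iota(hg)_y-\frac gh-\frac{g^2}2+\frac q{h^2}.
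\]
Together with the first two equations of \eqref{lag}, this yields
\begin{equation}\label{gf}
g_t+f_y=0,\qquad f_t+(hg)_y=\iota\Big(\frac{g^2}2-\frac\mu{h^2}\Big).
\end{equation}
On the other hand, differentiating $f=Lu$ and $hg+\mu=Lq$ and using $u_t=-q_y$ gives
\[
f_t+(hg+\mu)_y=-2\iota h\{h,u\}.
\]
Comparison with \eqref{gf} proves \eqref{eq-mu}. From \eqref{gf} we also get
\[
D_-r=\iota\Big(\frac{g^2}2-\frac\mu{h^2}\Big)-\frac{gR}{2\sigma},\qquad
D_+s=\iota\Big(\frac{g^2}2-\frac\mu{h^2}\Big)+\frac{gS}{2\sigma}.
\]
Equations \eqref{eq-r} and \eqref{eq-s} follow by inserting
\[
R=\iota(V-r),\quad S=\iota(U-s),\quad g=\frac{s-r}{2\sigma},\quad
\sigma_y=\iota\,\frac{g-\theta}{2\sigma}.
\]
For \eqref{eq-e}, multiply the two equations in \eqref{gf} by $hg$ and $f$, add them,
and use $h_t=\iota(u-f)$.

Finally, \eqref{laws} gives $\partial_t(cp-e)+c\,\partial_y(cp-e)=\Phi_y$ with
\[
\Phi=qu-hh_th_y-c(e+\theta q-h\theta^2)-c(e-cp).
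\]
Substituting $u=w+c\theta$, $h_t=k-ch_y$, and $q=\zeta+2cw+c^2\theta$, we obtain
\[
\Phi=\zeta w+c(w^2-k^2)+bkh_y .
\]
Since $h_y+\iota\theta=\iota g$, $\iota k=w-n$, and $bg=\kappa-2cn$, this is
\eqref{Phi}.

\section{Local solutions}

We first compare two solutions $(h,u)$ and $(\bar h,\bar u)$, with difference $v$.
Assume that the $H^1$ norms and the reciprocal depths of both are bounded, and that
$\bar h_y,\bar u_y$ have bounded variation uniformly in time. We claim that
\begin{equation}\label{compare}
\|v(t)\|_{L^\infty}\le C\|v(0)\|_{L^\infty}
+C\int_0^t\left(\|v\|_{L^\infty}+\|v_y\|_{L^2}^2\right)dt',
\end{equation}
where $C$ depends only on these bounds.

The inverse of $-\partial_y^2+h^{-4}$ maps finite measures, bounded functions, and
derivatives of bounded functions to $W^{1,\infty}$. Consider the equation for
$\Pi-\bar\Pi$ obtained from \eqref{Pi}. The terms containing $h-\bar h$ as a factor
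are $O(\|v\|_{L^\infty})$ in $L^1+L^\infty$. The terms quadratic in $v_y$ are
$O(\|v_y\|_{L^2}^2)$ in $L^1$. The remaining terms have the form
$Bv_y=(Bv)_y-vB_y$, where $B$ has bounded variation. Hence
\[
\|\Pi_y-\bar\Pi_y\|_{L^\infty}\le C\left(\|v\|_{L^\infty}+\|v_y\|_{L^2}^2\right).
\]
The first two equations in \eqref{lag} are equivalent to
$D_\pm(u\mp2/\sigma)=-\Pi_y$. Subtracting these equations for the two solutions and
integrating along the characteristics of $(h,u)$ proves \eqref{compare}.

\begin{proof}[Proof of Lemma~\ref{lem-local}]
We use the following result from \cite[Section 3]{G1}, which covers \eqref{SGN} as
stated there. Data with $(h-1,u)\in H^s$, $s\ge2$, and $\inf h>0$ generate a unique
solution in $C_tH^s\cap C^1_tH^{s-1}$. This solution continues as long as $1/\inf h$
and the $L^\infty$ norms of $h_x,u_x$ remain bounded.

Apply this to mollifications of the datum. As long as $h$ is bounded above and
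below, conservation of $E$ bounds the $H^1$ norm. It therefore bounds $F$ in
$L^\infty$ and $F_y$ in $L^1$. By \eqref{ric}, the quantity
$Q:=\|R\|_{L^\infty}+\|S\|_{L^\infty}$ satisfies
\begin{equation}\label{apriori}
Q'\le C(1+Q^2),\qquad \|h_t\|_{L^\infty}\le Q .
\end{equation}
So the smooth solutions exist, with uniform bounds, for a time that depends only on
the initial values of $Q$, $\inf h$, and the $H^1$ norm.

Differentiating \eqref{ric} gives equations for $(R_y)_t-(\sigma R_y)_y$ and
$(S_y)_t+(\sigma S_y)_y$. Their right sides are bounded in $L^1$ by
$C(1+\|R_y\|_{L^1}+\|S_y\|_{L^1})$. Hence the total variations of $h_y$ and $u_y$ are
also uniformly bounded.

Since $\|v_y\|_{L^2}^2\le\|v\|_{L^\infty}{\rm TV}(v_y)$, inequality \eqref{compare}
gives uniqueness. It also shows that the approximations form a Cauchy sequence in
$C_tL^\infty$, and that their derivatives form a Cauchy sequence in $C_tL^2$. By
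\eqref{lag} and \eqref{Pi}, the approximations themselves then converge in $C_tL^2$.
The limit is a solution. The continuation criterion follows from the dependence of
the existence time stated above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-finite}]
Let $(\bar h,\bar u)$ be the peakon, and suppose that $\|v\|_{H^1}$ is smaller than a
fixed small constant. Expand $E(h,u)-E(\bar h,\bar u)$ in $v$, and integrate by parts
in the terms linear in $v_y$. Since $\bar h-1$ and $\bar u$ are integrable and their
derivatives have bounded variation, these terms and all other non-quadratic terms
are $O(\|v\|_{L^\infty})$. By conservation of energy,
\[
\|v(t)\|_{H^1}^2\le C\left(|E(h,u)-E(\bar h,\bar u)|+\|v(t)\|_{L^\infty}\right)
\le C\left(\|v(0)\|_{H^1}+\|v(t)\|_{L^\infty}\right).
\]
Inserting this in \eqref{compare} and applying Gronwall's inequality gives
$\|v(t)\|_{L^\infty}\le C\|v(0)\|_{H^1}$ for $t\le t_0$. The stated bound follows, and
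a continuity argument removes the smallness assumption on $\|v(t)\|_{H^1}$.
\end{proof}

\end{document}
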